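\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\prob}[1]{\textnormal{\textsc{#1}}}
\newcommand{\FDel}{$\F$-\prob{Minor Free Deletion}}
\newcommand{\ed}{\textnormal{\textsc{ed}}_{\HH}}
\newcommand{\nm}{\textnormal{\textsc{nm}}}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}
\newcommand{\nocollapse}{\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}}
\spnewtheorem{nclaim}{Claim}{\itshape}{\rmfamily}

\begin{document}
\title{Kernelization for Hitting Non-Planar Minors via Elimination Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For a finite family $\F$ of connected graphs, \FDel{} asks for a smallest vertex set whose removal leaves a graph in the class $\HH$ of $\F$-minor-free graphs. We study for which minor-closed families $\G$ the problem has a polynomial kernel in the size of a $\G$-modulator. If the graphs in $\F$ are biconnected on at least three vertices and one of them is planar, the answer is known to be bounded elimination distance to $\HH$. The lower bound rests on the Erd\H{o}s--P\'osa property, which fails without a planar graph, and Dekker and Jansen asked whether it extends to non-planar families. We prove that it does, assuming $\nocollapse$. With a theorem of Bougeret, Brandwein and Sau, this classifies all minor-closed $\G$ for all such biconnected families, up to the single question of a kernel in the solution size. The result follows from a necessary condition that holds for every connected family $\F$: a polynomial kernel forces $\G$ to have bounded $\HH$-treewidth. In particular it forces the Erd\H{o}s--P\'osa property for $\F$ in $\G$, and \prob{Vertex Planarization} has no polynomial kernel for modulators to any surface other than the sphere.
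\end{abstract}

\section{Introduction}\label{sec:intro}

Many NP-hard graph problems are easy on restricted graph families, and one may hope that they remain manageable on graphs that are close to such a family. Kernelization makes one form of this hope precise. A \emph{polynomial kernel} is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is polynomial in a chosen parameter. A set $X\subseteq V(G)$ is a \emph{$\G$-modulator} if $G-X\in\G$, and we take $|X|$ as the parameter. The larger the family $\G$, the stronger the guarantee that such a kernel provides.

This paper concerns \FDel{} for a fixed finite family $\F$ of connected graphs. Let $\HH$ be the class of graphs with no minor in $\F$. The problem asks whether at most $k$ vertex deletions turn a given graph into a member of $\HH$. It includes \prob{Vertex Cover} ($\F=\{K_2\}$), \prob{Feedback Vertex Set} ($\F=\{K_3\}$) and \prob{Vertex Planarization} ($\F=\{K_5,K_{3,3}\}$). The central question on its structural kernelization is which pairs of $\F$ and a minor-closed family $\G$ allow a polynomial kernel~\cite{GS}.

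For \prob{Vertex Cover} the answer is bounded bridge-depth~\cite{BJS}. For \prob{Feedback Vertex Set}, Dekker and Jansen~\cite{DJ} showed that it is bounded elimination distance to a forest. Bougeret, Brandwein and Sau~\cite{BBS} extended the latter dichotomy to all families of biconnected graphs on at least three vertices that contain a planar graph.

Planarity is essential to the lower bound in these dichotomies. Its proof uses the grid theorem to find long \emph{necklaces}, that is, many disjoint copies of graphs from $\F$ strung along a path. Without a planar graph in $\F$, necklaces need not exist. For example, toroidal graphs can be arbitrarily far from planar, yet they never contain two disjoint non-planar subgraphs. Dekker and Jansen therefore asked whether their lower bound holds for non-planar families~\cite{DJ}.

\paragraph{Our results}
We answer this question affirmatively.

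\begin{theorem}\label{thm:main}
Let $\F$ be a finite family of biconnected graphs on at least three vertices, and let $\G$ be a minor-closed graph family.
\begin{enumerate}
\item If $\G$ has unbounded elimination distance to $\HH$, then \FDel{} has no polynomial kernel in the size of a $\G$-modulator, unless $\collapse$.
\item If $\G$ has bounded elimination distance to $\HH$, then such a kernel exists, provided that the problem has a polynomial kernel in the size of a given solution. This proviso is necessary when $\HH\subseteq\G$.
\end{enumerate}
\end{theorem}

The first part is new when $\F$ has no planar member. The second part is due to~\cite{BBS}. Its proviso is known to hold when $\F$ contains a planar graph~\cite{FLMS,BBS}. For the other families it is a well-known open problem, which we do not address. Theorem~\ref{thm:main} shows that the classification for biconnected families depends on nothing else.

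We derive the theorem from a necessary condition that does not require biconnectivity. It uses $\HH$-treewidth~\cite{EGHK}, the variant of treewidth in which parts belonging to $\HH$ need not be decomposed.

\begin{theorem}\label{thm:tw}
Let $\F$ be any finite family of connected graphs on at least two vertices, and let $\G$ be a minor-closed graph family of unbounded $\HH$-treewidth. Then \FDel{} has no polynomial kernel in the size of a $\G$-modulator, unless $\collapse$.
\end{theorem}

We say that $\F$ has the \emph{Erd\H{o}s--P\'osa property in $\G$} if the minimum solution size of a graph in $\G$ is bounded by a function of its maximum number of disjoint subgraphs outside $\HH$. This combinatorial duality turns out to be a prerequisite for kernelization.

\begin{corollary}\label{cor:ep}
Assume $\nocollapse$, let $\F$ be as in Theorem~\ref{thm:tw}, and let $\G$ be minor-closed. If \FDel{} has a polynomial kernel in the size of a $\G$-modulator, then $\F$ has the Erd\H{o}s--P\'osa property in $\G$.
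\end{corollary}

\begin{corollary}\label{cor:surface}
Let $\Sigma$ be a closed surface other than the sphere. \prob{Vertex Planarization} has no polynomial kernel in the size of a modulator to the graphs embeddable in $\Sigma$, unless $\collapse$.
\end{corollary}

All lower bounds come from reductions from \prob{CNF Satisfiability} in which the modulator is linear in the number of variables. They therefore also exclude polynomial compressions and show hardness for the class MK[2], which is evidence against polynomial Turing kernels~\cite{HKSWW}.

The main new construction encodes a formula in a single large cut. Consider \prob{Vertex Planarization} on a torus with a narrow neck, crossed by many disjoint paths. A minimum solution deletes one vertex from each path, and it can choose which one. We add one modulator vertex on each side of the neck. It can be drawn without crossings only if the solution opens a passage to each of its neighbors, and a passage can be opened by any of up to three deletions. These constraints suffice to express clauses. For general $\F$, some paths may be left uncut and some crossings may be tolerated. An extremal argument finds the point at which this tolerance ends.

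\paragraph{Related work}
Donkers and Jansen~\cite{DoJ} proved lower bounds for modulators to bounded treewidth. Ghazy, Greilhuber and Hartmann~\cite{GGH}, extending Hols, Kratsch and Pieterse~\cite{HKP}, derived lower bounds from large minimal blocking sets. Their theorems require $\G$ to contain arbitrarily many disjoint copies of a gadget, which is impossible on a fixed surface. Our clause systems follow the same pattern as these reductions but drop that requirement. Lemma~\ref{lem:chain} is an abstraction of the reduction in~\cite{DJ}, and the counting argument in our wires resembles the triangle-path gadget for \prob{Vertex Cover}~\cite{BJS}. Our one deep structural tool is the grid theorem for $\HH$-treewidth of Paul, Protopapas, Thilikos and Wiederrecht~\cite{PPTW}. On the positive side, \prob{Vertex Planarization} has a constant-factor approximate kernel in the solution size~\cite{JW}, which extends to modulators to bounded elimination distance~\cite{BBS}.

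\paragraph{Organization}
Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:lower} proves Theorem~\ref{thm:tw} and then derives Theorem~\ref{thm:main} and the corollaries. Section~\ref{sec:discussion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. Throughout, $\F$ is a fixed finite nonempty family of connected graphs on at least two vertices, and $h$ is the largest number of vertices of a member. The class $\HH$ is minor-closed and closed under disjoint union. It contains all edgeless graphs and contains neither $K_h$ nor $K_{h,h}$. A \emph{solution} of $G$ is a set $S\subseteq V(G)$ with $G-S\in\HH$. A subgraph is \emph{intact} with respect to $S$ if it avoids $S$.

An instance of our problem is a triple $(G,X,k)$ with $G-X\in\G$, and the question is whether $G$ has a solution of size at most $k$. We call $\G$ \emph{hard} if there is a polynomial-time algorithm that turns a CNF formula on $n$ variables into an instance with $|X|=O(n)$ that is positive exactly when the formula is satisfiable. \prob{CNF Satisfiability} has no polynomial compression in $n$ unless $\collapse$~\cite{FS,DvM}. Hence a hard family allows no polynomial kernel unless $\collapse$. Objects that depend only on $\F$ and $\G$ are treated as constants and built into our algorithms.

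\subsection{Elimination distance and $\HH$-treewidth}

\begin{definition}[Elimination distance~\cite{BD}]
We set $\ed(G)=0$ if $G\in\HH$. Otherwise $\ed(G)$ is the maximum over the components if $G$ is disconnected, and $1+\min_v\ed(G-v)$ if $G$ is connected.
\end{definition}

\begin{definition}[$\HH$-treewidth~\cite{EGHK}]
The \emph{torso} of $Z\subseteq V(G)$ arises from $G[Z]$ by turning the neighborhood of each component of $G-Z$ into a clique. The \emph{$\HH$-treewidth} of $G$ is the minimum treewidth of the torso of a solution $Z$ of $G$.
\end{definition}

\begin{proposition}\label{prop:helly}
Let $G$ have $\HH$-treewidth at most $\omega$. Let $\mathcal R$ be a family of connected subgraphs of $G$, none in $\HH$, of which at most $\nu$ are pairwise disjoint. Then some set of at most $\nu(\omega+1)$ vertices meets every member of $\mathcal R$.
\end{proposition}
\begin{proof}
Take a solution $Z$ and a tree decomposition of its torso of width at most $\omega$. Each $R\in\mathcal R$ meets $Z$ in a nonempty set that is connected in the torso, so the bags meeting $R$ form a subtree. If two members share a vertex of $Z$, their subtrees intersect. If they share a vertex of a component $C$ of $G-Z$, both meet the clique $N(C)$, and again their subtrees intersect. Thus at most $\nu$ of the subtrees are pairwise disjoint, and so $\nu$ nodes meet all of them. Take the union of their bags.\qed
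\end{proof}

An \emph{$\F$-necklace} of length $m$ consists of $m$ disjoint graphs from $\F$ and one edge between each two consecutive ones. Let $\nm(G)$ be the largest length of an $\F$-necklace that is a minor of $G$. For a graph $B$ with vertices $x,y$, possibly equal, a \emph{$(B,x,y)$-chain} is a sequence of disjoint copies of $B$ in which $y$ of each copy is joined to $x$ of the next. The following facts do not need planarity.

\begin{proposition}[\cite{DJ}]\label{prop:dj}
\begin{enumerate}
\item In a connected graph $G$ with $\nm(G)=t\ge1$, any two minor models of $\F$-necklaces of length $t$ intersect.
\item If a minor-closed family $\G$ contains arbitrarily long $\F$-necklaces, then for some $B\in\F$ and $x,y\in V(B)$ it contains all $(B,x,y)$-chains.
\end{enumerate}
\end{proposition}

\section{Kernelization lower bounds}\label{sec:lower}

\subsection{Additional preliminaries for Section~\ref{sec:lower}}

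All our reductions use the same variable gadgets, so we first isolate what is needed for the clauses. We assume that formulas have at least one clause and no empty clause.

\begin{definition}[Clause system]
A \emph{clause system} for a CNF formula consists of a graph $G_0$, a set $A\subseteq V(G_0)$ with $G_0-A\in\G$, an integer $k_0$, and pairwise disjoint sets $W_{C,\lambda}\subseteq V(G_0)$, one for each clause $C$ and literal $\lambda$ of $C$, such that:
\begin{description}
\item[(C1)] Every solution of $G_0$ has at least $k_0$ vertices.
\item[(C2)] For every solution $S$ of size $k_0$, every clause $C$ has a literal $\lambda$ with $W_{C,\lambda}\not\subseteq S$.
\item[(C3)] For every choice of one literal from each clause, some solution of size $k_0$ contains $W_{C,\lambda}$ for all pairs $(C,\lambda)$ that were not chosen.
\end{description}
\end{definition}

\begin{lemma}\label{lem:system}
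If clause systems with $|A|=O(1)$ can be computed in polynomial time, then $\G$ is hard.
\end{lemma}
\begin{proof}
Let $b\ge0$ be the largest integer such that $K_{b,N}\in\HH$ for all $N$. Fix $N>b$ with $K_{b+1,N}\notin\HH$, and let $q=2N+b$.

Consider a solution of $K_{q,q}$. If it leaves more than $b$ vertices on both sides, then it leaves fewer than $N$ on each, so it has more than $q$ vertices. Hence every solution has at least $q-b$ vertices, and one of size $q-b$ lies entirely in one side.

For each of the $n$ variables $v$, add to $G_0$ a copy of $K_{q,q}$ with sides $U_v$ and $U_{\neg v}$. For each literal $\lambda$, fix $P_\lambda\subseteq U_\lambda$ of size $q-b$ and join it completely to all sets $W_{C,\lambda}$. Let $X$ consist of $A$ and the new vertices, and let $k=k_0+n(q-b)$.

Given a satisfying assignment, choose a true literal in each clause. Delete the solution from (C3), together with $P_\lambda$ for every true literal $\lambda$. No edge between $G_0$ and the new vertices survives. What remains is a disjoint union of a graph in $\HH$ and copies of $K_{b,q}$, so it lies in $\HH$.

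Conversely, a solution $S$ of size at most $k$ has exactly $k_0$ vertices in $G_0$ and exactly $q-b$ in each new biclique. Declare $\lambda$ true if $S$ meets $U_\lambda$. This defines an assignment. By (C2), every clause $C$ has a literal $\lambda$ and a vertex $w\in W_{C,\lambda}\setminus S$. If $\lambda$ were false, then $P_\lambda$, the vertex $w$ and the $b$ surviving vertices of $U_{\neg\lambda}$ would contain an intact $K_{b+1,N}$. So every clause is satisfied.\qed
\end{proof}

\begin{lemma}[{Cf.~\cite{DJ}}]\label{lem:chain}
Let $B\notin\HH$ have vertices $x,y$ and $w\notin\{x,y\}$ such that $B-w$ contains an $x$--$y$ path, and let $\G$ be minor-closed and contain all $(B,x,y)$-chains. Let $M$ be a graph with non-adjacent vertices $a,a'$ such that $M+aa'\notin\HH$. Suppose that the following always produces a graph in $\HH$:
\begin{itemize}
\item add any number of $(B,x,y)$-chains to $M$, joining the first $x$ of each to $a$ and the last $y$ to $a'$;
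\item in each chain, delete $x$ from one copy of $B$ and $w$ from all other copies.
\end{itemize}
Then $\G$ is hard.
\end{lemma}
\begin{proof}
Let $G_0$ consist of $M$ and one chain per clause, attached as above, with one copy of $B$ per literal. Let $W_{C,\lambda}$ consist of the vertex $w$ of that copy. Let $A=V(M)$, and let $k_0$ be the total number of copies. The graph $G_0-A$ is a subgraph of one long chain and so lies in $\G$. Property (C3) is the hypothesis, and (C1) holds because $B\notin\HH$. A solution of size $k_0$ has exactly one vertex in each copy and none in $M$. If it contained all vertices $w$ of a chain, that chain would still connect $a$ to $a'$, giving $M+aa'$ as a minor. This proves (C2), and Lemma~\ref{lem:system} applies.\qed
\end{proof}

We also need planar pieces that cannot be damaged by few deletions. A \emph{frame} of order $L$ with \emph{pins} $\pi_1,\dots,\pi_n$, where $n\ge1$, consists of the pins and a grid with $L$ rows and $nL$ columns. The columns are split into $n$ consecutive groups of $L$, and $\pi_j$ is adjacent to the top vertices of the $j$th group. A frame is planar, with the pins on the outer face in order.

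\begin{proposition}\label{prop:frame}
Let $\Gamma$ be drawn without crossings in a disk, meeting the boundary exactly in the vertices $v_1,\dots,v_t$, in this order. For all sufficiently large $T$ the following holds. Take a frame of order at least $k+T$, delete at most $k$ grid vertices, and keep any $t$ pins. Then the remaining graph has a minor model of $\Gamma$ in which the branch set of $v_j$ contains the $j$th kept pin, and every branch set contains a grid vertex.
\end{proposition}
\begin{proof}
There are $T$ intact rows, and every group has $T$ intact columns. Using these and the groups of the kept pins, we obtain as a minor a frame of order $T$ on the kept pins. (For $t=0$, use any group.) Deform the disk into a rectangle whose top side is split into equal parts, with $v_j$ in the middle of the $j$th part. Thicken the vertices of $\Gamma$ to small disjoint disks and its edges to thin disjoint strips. A sufficiently fine grid on the rectangle then contains the required model.\qed
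\end{proof}

Finally we define the two kinds of graph families for which we give reductions.

\begin{definition}[Template]
A \emph{template} $\tau$ consists of finitely many disjoint closed disks and finitely many disjoint directed arcs on their boundaries. Some arcs are grouped into pairs, called \emph{bands}. Every other arc carries a \emph{motif}: a nonempty graph with a sequence of distinct roots, at least one in each component.

A \emph{$\tau$-graph} is built from a graph, its \emph{base}, that is drawn in the disks without crossings and meets their boundaries only in vertices on the arcs. These vertices are the \emph{terminals}.
\begin{itemize}
\item The two arcs of a band have equally many terminals. The $j$th terminal on one is joined by an edge to the $j$th terminal on the other.
\item On an arc whose motif has $r$ roots, the terminals are split into consecutive groups of $r$. For each group we add a new copy of the motif and join its roots to the terminals of the group, in order.
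\end{itemize}
The template is \emph{harmless} if all $\tau$-graphs are in $\HH$. A band is \emph{critical} if $\tau$ is not harmless but becomes so when the band is removed.
\end{definition}

\begin{definition}[Toothed graph]
Let $\A$ be a family of connected graphs with one root each. An \emph{$\A$-toothed graph} is built from a graph drawn in a disk without crossings. We add any number of copies of members of $\A$, the \emph{teeth}, and identify the root of each with a vertex on the boundary of the disk.
\end{definition}

\subsection{Proof setup}

The proof of Theorem~\ref{thm:tw} has one structural part and two reductions. In all three lemmas, $\G$ is minor-closed.

\begin{lemma}\label{lem:structure}
If $\G$ has unbounded $\HH$-treewidth, then one of the following holds.
\begin{enumerate}
\item $\G$ contains all $\{Q\}$-toothed graphs for some connected rooted graph $Q\notin\HH$.
\item $\G$ contains all $\tau$-graphs for some template $\tau$ with a critical band.
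\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:teeth}
If $\F$ has no planar member and $\G$ contains all $\{Q\}$-toothed graphs for some connected rooted graph $Q\notin\HH$, then $\G$ is hard.
\end{lemma}

\begin{lemma}\label{lem:band}
If $\G$ contains all $\tau$-graphs for a template $\tau$ with a critical band, then $\G$ is hard.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:tw}]
If $\F$ has no planar member, the three lemmas show that $\G$ is hard. Otherwise, note that $\G$ has unbounded treewidth and hence contains all planar graphs~\cite{RS}. Vertex deletion to a hereditary class that contains infinitely many planar graphs and omits infinitely many is NP-hard on planar graphs~\cite{LY}. So $\G$ is hard, even with $X=\emptyset$.\qed
\end{proof}

\subsection{Characterizing graph families with unbounded $\HH$-treewidth}

We use the grid theorem for $\HH$-treewidth in the following form.

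\begin{theorem}[Paul, Protopapas, Thilikos and Wiederrecht~\cite{PPTW}]\label{thm:pptw}
If a minor-closed family $\G$ has unbounded $\HH$-treewidth, then there is a template $\tau$ that is not harmless and such that $\G$ contains all $\tau$-graphs.
\end{theorem}

The language of templates is ours, so we explain the translation. In~\cite{PPTW} the obstructions to bounded $\HH$-treewidth are sequences $W_1,W_2,\dots$ of graphs called walloids. The graph $W_t$ is a cylindrical wall of order $t$, one of whose boundary cycles is divided into a fixed number of segments. A segment may carry a handle, a crosscap or a flower. Handles and crosscaps consist of families of parallel edges, whose number grows with $t$. A flower consists of $t$ consecutively attached copies of a fixed boundaried graph, possibly surrounded by a family of nested edges.

Draw the wall in a disk bounded by this cycle. Read every family of parallel or nested edges as a band, and every flower as an arc with a motif. Motif components without a root can be discarded, since they have bounded size and do not affect whether $\HH$-treewidth is bounded. Then every $W_t$ is a $\tau$-graph, so $\tau$ is not harmless. Conversely, every $\tau$-graph is a minor of some $W_t$. Indeed, select the required number of edges and copies from each family. In a large wall, their attachment vertices can be spread out evenly along disjoint paths, after which the base is found as in Proposition~\ref{prop:frame}.

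\begin{proof}[of Lemma~\ref{lem:structure}]
Take $\tau$ from Theorem~\ref{thm:pptw}. We first give every motif a disk of its own. For each arc $\gamma$ with a motif, add a square disk with two opposite sides as arcs, directed the same way. Pair one of them with $\gamma$ into a new band, and move the motif to the other. Call the result $\tau'$.

Every $\tau'$-graph is a $\tau$-graph: glue each new disk to its old one along a strip that holds the edges of the new band. Every $\tau$-graph is a minor of a $\tau'$-graph, obtained by subdividing the edges that attach the motifs. So $\tau'$ is not harmless and its graphs lie in $\G$.

Remove the bands of $\tau'$ one by one. If the template becomes harmless at some step, the second outcome holds. Otherwise we reach a template without bands that is not harmless and has at most one arc per disk. As the graphs in $\F$ are connected, a single disk gives rise to a graph $Q\notin\HH$. Add to its base a vertex $v$ on a face that touches the boundary outside the arc. Add further edges, without crossings and keeping $v$ on such a face, to make the base connected. Now $Q$ is connected, and we root it at $v$.

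Given a $\{Q\}$-toothed graph, draw its plane part in the middle of this disk. Draw the bases of its teeth side by side around it, with their terminals facing outward. The terminals then lie along one arc, tooth after tooth. Hence the toothed graph is a graph of the template and lies in $\G$.\qed
\end{proof}

\subsection{Lower bound reduction for teeth}

A \emph{rooted minor} is a minor in which the branch set of the root contains the root.

\begin{proof}[of Lemma~\ref{lem:teeth}]
Consider the families $\A$ of connected rooted minors of $Q$ that are closed under taking connected rooted minors and for which some $\A$-toothed graph is not in $\HH$. Choose an inclusion-minimal one. All $\A$-toothed graphs lie in $\G$. Let $K\in\A$ be maximal under the rooted minor relation, with root $r$, and let $\A'=\A\setminus\{K\}$. By minimality, all $\A'$-toothed graphs lie in $\HH$. Since all planar graphs lie in $\HH$, the graph $K$ has a vertex $w\ne r$.

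The component of $K-w$ that contains $r$ belongs to $\A'$. Every connected subgraph $D$ of $K-r$ lies in $\HH$, because contracting a shortest path from $r$ to $D$ gives a member of $\A'$ that contains $D$. This covers the other components of $K-w$ and all components of $K-r$.

Let $s\ge0$ be the largest integer such that every $\A$-toothed graph with at most $s$ copies of $K$ among its teeth lies in $\HH$. Fix an $\A$-toothed graph $Q^*\notin\HH$ with exactly $s+1$ such copies.

\medskip\noindent\textbf{Case $s\ge1$.}
By splitting boundary vertices, we may assume that each carries exactly one tooth, possibly the one-vertex tooth. Choose $T$ at least the number of teeth of $Q^*$ and large enough for Proposition~\ref{prop:frame} applied to its plane part.

For a clause $C$ with $m$ literals, take a frame of order $m+T$ with one tooth at each pin. Exactly $m+s-1$ of the teeth are copies of $K$. Before, between and after them we place runs of other teeth, where each run repeats a list of all members of $\A'$ exactly $m+T$ times. Assign $m$ of the copies of $K$ to the literals of $C$, and let $W_{C,\lambda}$ consist of the vertex $w$ in the copy assigned to $\lambda$. Let $G_0$ be the disjoint union of these graphs. It is $\A$-toothed, so we can take $A=\emptyset$. Let $k_0$ be the sum of $m-1$ over all clauses.

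Deleting $m-1$ of the $m$ designated vertices leaves a toothed graph with $s$ copies of $K$, plus components in $\HH$. This gives (C3). Deleting at most $m-2$ vertices leaves $s+1$ copies of $K$ intact, as well as $T$ repetitions in every run. By Proposition~\ref{prop:frame}, $Q^*$ is then still a minor. So every solution has at least $m-1$ vertices in the graph of $C$, and a solution of size $k_0$ has exactly $m-1$. This gives (C1) and (C2), and Lemma~\ref{lem:system} applies.

\medskip\noindent\textbf{Case $s=0$.}
Let $B$ be the component of $Q^*$ that is not in $\HH$. It contains the only copy of $K$. Let $x=y=r$ and $w$ be taken in that copy. Every $(B,r,r)$-chain is $\A$-toothed and hence lies in $\G$.

A \emph{tuft} is a connected $\A'$-toothed graph with a distinguished boundary vertex. Call a graph \emph{tolerant} if attaching any tufts to its vertices, by their distinguished vertices, always gives a graph in $\HH$. Several tufts attached to one vertex form an $\A'$-toothed graph, so edgeless graphs are tolerant. The graph $K_h$ is not. Adding edges one at a time, we find a tolerant graph $M_0$ with non-adjacent vertices $a,a'$ such that $M_0+aa'$ is not tolerant. Let $M$ be $M_0$ with tufts attached so that $M+aa'\notin\HH$.

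Attach chains to $M$ and delete vertices as in Lemma~\ref{lem:chain}. Each chain falls apart into tufts attached at $a$ or $a'$ and separate components that are $\A'$-toothed or contained in $K-r$. Since $M_0$ is tolerant, the result lies in $\HH$. By Lemma~\ref{lem:chain}, $\G$ is hard.\qed
\end{proof}

\subsection{Lower bound reduction for a critical band}

We now prove Lemma~\ref{lem:band}. Let the critical band have arcs $\gamma_1,\gamma_2$ on the disks $\Delta_1,\Delta_2$, which may coincide. We call its edges \emph{links}. Let $s\ge0$ be the largest integer such that every $\tau$-graph with at most $s$ links lies in $\HH$. Fix a $\tau$-graph $Q^*\notin\HH$ with exactly $s+1$ links.

The first step measures how much non-planarity can be added on the two sides of the band once all but $s$ links are cut.

\begin{definition}[$(\sigma,i)$-graph]
A \emph{setting} is a tuple $\sigma=(c_1,d_1,c_2,d_2)$ of non-negative integers. For $0\le i\le s$, a \emph{$(\sigma,i)$-graph} is built from a $\tau$-graph with exactly $s$ links. The \emph{window} of $\gamma_e$ is the part of the arc that comes after its first $i$ terminals and before the remaining ones. For $e=1,2$ we add the following.
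\begin{itemize}
\item $c_e$ new vertices, the \emph{apices} of side $e$, with arbitrary neighbors among the base vertices in $\Delta_e$.
\item A new vertex $x_e$ and any number of \emph{probes}. A probe is a simple curve from the window of $\gamma_e$ to a base vertex in the interior of $\Delta_e$. It otherwise avoids the boundary and all vertices, and it crosses edges at most $d_e$ times. The vertex $x_e$ is adjacent to the end vertices of these probes.
\end{itemize}
All probes, of both sides, must be pairwise disjoint. The setting $\sigma$ is \emph{safe} if for some $i$ all $(\sigma,i)$-graphs lie in $\HH$.
\end{definition}

\begin{lemma}\label{lem:threshold}
There is a safe setting that stops being safe when either $d_1$ or $d_2$ is increased by one.
\end{lemma}
\begin{proof}
Decreasing a coordinate preserves safety. If $d_e=0$, we can push the window of $\gamma_e$ outward, draw $x_e$ in the new area and use its probes as edges. This makes $x_e$ a base vertex and creates no crossings. In particular, $(0,0,0,0)$ is safe. No setting with $c_e\ge h$ is safe, since its graphs include supergraphs of $K_{h,h}$.

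\begin{nclaim}\label{cl:limit}
If $(c_1,d,c_2,d_2)$ is safe for every $d$, then $(c_1+1,0,c_2,d_2)$ is safe. The same holds with the two sides exchanged.
\end{nclaim}
Some $i$ certifies safety for infinitely many $d$, and hence for all $d$. Take a graph for the setting $(c_1+1,0,c_2,d_2)$ and this $i$. Make $x_1$ a base vertex as above, and let $z$ be an apex of side~1. For each neighbor $v$ of $z$, draw a new pendant base vertex $v'$ close to $v$, avoiding all probes. Then draw a probe from the window of $\gamma_1$ to $v'$. We can keep it disjoint from all earlier probes, because disjoint curves with only one end on the boundary do not disconnect a disk. Let $d$ be the largest number of crossings on a new probe. Make $z$ adjacent to the vertices $v'$ in place of the vertices $v$, and let it take the role of $x_1$. This is a graph for the setting $(c_1,d,c_2,d_2)$ and the same $i$, so it lies in $\HH$. Contracting the edges $vv'$ returns the original graph, which proves the claim.

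Choose $c_1$ maximal such that $(c_1,0,0,0)$ is safe. By the claim there is a maximal $d_1$ such that $(c_1,d_1,0,0)$ is safe. In the same way, choose $c_2$ maximal with $(c_1,d_1,c_2,0)$ safe, and then $d_2$ maximal with $(c_1,d_1,c_2,d_2)$ safe. Increasing $d_2$ destroys safety by this choice. Increasing $d_1$ does too, since $(c_1,d_1+1,0,0)$ is already not safe.\qed
\end{proof}

Fix such a setting $\sigma=(c_1,d_1,c_2,d_2)$ and an index $i$ that certifies its safety. Let $\sigma_e$ be $\sigma$ with $d_e$ increased by one. For each $e\in\{1,2\}$ and each $0\le j\le s$, fix a $(\sigma_e,j)$-graph $Q_{e,j}\notin\HH$. We call these graphs and $Q^*$ the \emph{witnesses}.

We bring each $Q_{e,j}$ into a form that Proposition~\ref{prop:frame} can handle. Consider a probe that is allowed $d$ crossings. By adding isolated edges to the base, we may assume that it has exactly $d$. Number them $1,\dots,d$, starting from its end vertex $u$. Subdivide the edge at crossing $t$ by two vertices $p_t$ and $q_t$, one on each side of the probe. Remove the edges $p_tq_t$ from the drawing and cut the disk open along the probe. The result is still a disk, and
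\[
p_d,\dots,p_1,u,q_1,\dots,q_d
\]
appear consecutively on its boundary, inside the window. Doing this for all probes gives the \emph{opened base}. The witness is a minor of the opened base together with the edges $p_tq_t$, the band edges, the motif copies, the apices and $x_1,x_2$.

Fix a constant $T\ge1$ that is large enough for Proposition~\ref{prop:frame} on every disk of the base of $Q^*$ and of the opened bases. We also require $T$ to be at least the total number of probes, band edges and motif copies of each witness.

\begin{definition}[Cell]
A \emph{cell} of depth $d\ge0$ uses consecutive pins $p_d,\dots,p_1,z_0,q_1,\dots,q_d$ of a frame. It adds a path $z_0z_1\cdots z_d$, the \emph{spoke}, and the edges $p_tz_t$ and $z_tq_t$ for $1\le t\le d$. We call $z_0$ the \emph{center}. For $d\ge1$, we call $p_d$, $z_d$ and $q_d$ the \emph{left}, \emph{top} and \emph{right} vertex.
\end{definition}

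A cell is drawn in the outer face of the frame as $d$ nested arches $p_tz_tq_t$ over the center. Its left, top and right vertices remain on the outer face.

\begin{proof}[of Lemma~\ref{lem:band}]
We construct a clause system. Every disk of $\tau$ receives a frame whose pins are listed in order along the boundary. We describe them arc by arc, following the direction of each arc. A disk without arcs receives a single pin.

A \emph{wire} for a clause with $m$ literals consists of:
\begin{itemize}
\item cells $Y_1,\dots,Y_m$ of depth $d_1+1$, placed consecutively on $\gamma_1$;
\item a sequence $Z_0,w_1,Z_1,\dots,w_m,Z_m$ on $\gamma_2$, where each $Z_t$ is a cell of depth $d_2+1$ and each $w_t$ is a single pin;
\item for $1\le t\le m$, the three links
\[
\mathrm{left}(Y_t)\,\mathrm{right}(Z_{t-1}),\qquad \mathrm{top}(Y_t)\,w_t,\qquad \mathrm{right}(Y_t)\,\mathrm{left}(Z_t).
\]
\end{itemize}
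The first and third of these links are \emph{short strands}. The spoke of $Y_t$ followed by $w_t$ is a \emph{long strand}. A \emph{section} consists of $2T$ wires for every clause, followed by $T$ \emph{passive} cells of depth $d_e$ on $\gamma_e$, for $e=1,2$. Passive cells have no links. A \emph{spare strand} is a link between two single pins.

Along the critical band we place $i$ spare strands, then $s+1$ sections, and then $s-i$ spare strands. Let $k_0$ be the number of strands in wires. The $k_0+s$ strands are pairwise disjoint paths, each joining a pin of $\gamma_1$ to a pin of $\gamma_2$, and they occur in the same order on both arcs.

Every other band receives $k_0+T$ edges, and every motif receives $k_0+T$ copies, all attached to pins of their own. All frames have order $k_0+T$. The graph built so far is a $\tau$-graph whose base consists of the frames and cells, so it lies in $\G$.

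For $e=1,2$, add a vertex $x_e$ adjacent to the centers of all cells on $\gamma_e$. Also add $c_e$ apices, adjacent to all grid vertices in $\Delta_e$. These new vertices form the set $A$, which has constant size, and they complete $G_0$. If $\lambda$ is the $t$th literal of $C$, let $W_{C,\lambda}$ consist of the pins $w_t$ of all wires for $C$. The construction takes polynomial time.

\begin{nclaim}\label{cl:tight}
Every solution of $G_0$ has at least $k_0$ vertices. A solution of size $k_0$ consists of one vertex from each of $k_0$ strands and leaves the other $s$ strands intact.
\end{nclaim}
Let $S$ be a solution with $|S|\le k_0$. Every other band has $T$ intact edges, and every motif has $T$ copies that are intact along with their pins. Suppose that $s+1$ strands are intact. Select these and as many intact band edges and motif copies as $Q^*$ has. Proposition~\ref{prop:frame} gives a model of the base of $Q^*$ rooted at their pins, so $Q^*$ is a minor of $G_0-S$. This is impossible. Hence $S$ meets at least $k_0$ of the disjoint strands, which proves the claim and (C1).

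\begin{nclaim}
Property (C2) holds.
\end{nclaim}
Suppose that a solution $S$ of size $k_0$ contains $W_{C,\lambda}$ for all $m$ literals of a clause $C$. By Claim~\ref{cl:tight}, one of the $s+1$ sections has no intact strand. Let $j$ be the number of intact strands before this section.

Consider a wire for $C$ in the section. The only deleted vertex on each long strand is its pin $w_t$, which lies in no cell. The $2m$ short strands contain $2m$ deleted vertices in total, and the wire contains no others. As the wire has $2m+1$ disjoint cells, one of them is intact.

The section has $2T$ wires for $C$. So for some $e$ it has $T$ intact cells of depth $d_e+1$ on $\gamma_e$. Its $T$ passive cells on the other arc are intact as well. On both arcs, these cells come after $j$ intact strands and before the other $s-j$, and they are disjoint from those strands.

We now find $Q_{e,j}$ as a minor of $G_0-S$. Use the intact strands for its links and one of the cells above for each of its probes, in order. Use intact edges and copies for its other bands and its motifs. Proposition~\ref{prop:frame} gives a model of the opened base rooted at the corresponding pins, with the end vertex of each probe at the center of its cell. The arches of the cells supply the edges $p_tq_t$. The set $A$ avoids $S$ by Claim~\ref{cl:tight}. The vertices $x_1,x_2$ are adjacent to the centers, and each apex is adjacent to every branch set in its disk, since every branch set contains a grid vertex. Thus $G_0-S$ has the minor $Q_{e,j}\notin\HH$, a contradiction.

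\begin{nclaim}
Property (C3) holds.
\end{nclaim}
Consider a wire for a clause whose chosen literal is the $t^*$th. Delete the following vertices:
\begin{itemize}
\item for $t<t^*$, the vertices $\mathrm{right}(Z_{t-1})$, $w_t$ and $\mathrm{right}(Y_t)$;
\item for $t=t^*$, the vertices $\mathrm{right}(Z_{t-1})$, $\mathrm{top}(Y_t)$ and $\mathrm{left}(Z_t)$;
\item for $t>t^*$, the vertices $\mathrm{left}(Y_t)$, $w_t$ and $\mathrm{left}(Z_t)$.
\end{itemize}
This deletes one end of every link of the wire. It also deletes the left, top or right vertex of each of its cells. Doing so for all wires gives a set $S$ of size $k_0$ that contains the required sets $W_{C,\lambda}$.

The graph $G_0-A-S$ is a $\tau$-graph whose only links are the $s$ spare strands, and all its cells lie along the windows for the index $i$. For each cell on $\gamma_e$, draw a probe from the window to the center, running alongside the spoke. In a passive cell it crosses the $d_e$ arches. In a cell of a wire, the outermost arch is broken on at least one side of the spoke. On that side the probe crosses only the $d_e$ inner arches. These probes are pairwise disjoint. Hence $G_0-S$ is a $(\sigma,i)$-graph and lies in $\HH$.

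\medskip
We have constructed a clause system, so $\G$ is hard by Lemma~\ref{lem:system}.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[of Theorem~\ref{thm:main}]
We may assume that no graph in $\F$ is a proper minor of another. Let $\G$ have unbounded elimination distance to $\HH$. By Theorem~\ref{thm:tw}, we may assume that its $\HH$-treewidth is at most some $\omega$.

We show that $\ed(G)\le(\omega+1)\,\nm(G)$ for all $G\in\G$, by induction on $t=\nm(G)$. If $t=0$, then $G\in\HH$. For $t\ge1$ it suffices to treat connected $G$. By Proposition~\ref{prop:dj}, the connected subgraphs with a necklace minor of length $t$ pairwise intersect. By Proposition~\ref{prop:helly}, at most $\omega+1$ vertices meet all of them. Deleting these vertices decreases $\nm$, and it decreases $\ed$ by at most $\omega+1$. This completes the induction.

It follows that $\G$ contains arbitrarily long $\F$-necklaces. By Proposition~\ref{prop:dj}, it contains all $(B,x,y)$-chains for some $B\in\F$. Choose $w\in V(B)\setminus\{x,y\}$, so that $B-w$ is connected. Let $M$ be a copy of $B$ with one edge $aa'$ removed. In the graph described in Lemma~\ref{lem:chain}, every remaining edge outside $M$ and the copies of $B$ is a bridge. So every block on at least three vertices is a proper subgraph of $B$ and lies in $\HH$. Since the graphs in $\F$ are biconnected on at least three vertices, the whole graph lies in $\HH$. Thus $\G$ is hard, which proves the first part.

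For the second part we use~\cite[Theorem~1.1]{BBS}. It states that, for connected $\F$ and fixed $\eta$, a polynomial kernel in the size of a given solution yields one in the size of a given modulator to $\ed\le\eta$. The resulting small instance can be given its whole vertex set as a $\G$-modulator. Finally, if $\HH\subseteq\G$ then every solution is a $\G$-modulator, so the proviso is necessary.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:ep}]
By Theorem~\ref{thm:tw}, $\G$ has bounded $\HH$-treewidth. Apply Proposition~\ref{prop:helly} to the family of all connected subgraphs outside $\HH$.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:surface}]
The surface contains a M\"obius strip or a torus with a hole. In the first case, let $\tau$ be a disk with one twisted band. In the second, let it be a disk with two interlaced untwisted bands. Every $\tau$-graph embeds in $\Sigma$, and some subdivision of $K_5$ is a $\tau$-graph. After removing one band, all graphs of the template are planar. So Lemma~\ref{lem:band} applies. This argument does not use Theorem~\ref{thm:pptw}.\qed
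\end{proof}

\section{Conclusion and discussion}\label{sec:discussion}

For families of biconnected graphs on at least three vertices, bounded elimination distance is necessary for a polynomial kernel whether or not the family contains a planar graph. For \prob{Vertex Planarization}, and for hitting $K_t$-minors for any $t\ge5$, a polynomial kernel in the solution size would therefore complete the classification of all minor-closed modulator families.

For arbitrary connected $\F$, the boundary of polynomial kernelization now lies between two explicit parameters. Bounded $\HH$-treewidth is necessary, and bounded elimination distance is sufficient whenever the solution size allows a polynomial kernel. We have not located the boundary within this range. By the proof of Theorem~\ref{thm:main}, every family in the range contains long necklaces. Some such families do allow kernels, as forests do for \prob{Vertex Cover}~\cite{BJS} and caterpillars for \prob{Component Order Connectivity}~\cite{GS}. Which necklaces are tractable for a general non-biconnected family?

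Our proofs also use that $\HH$ is closed under disjoint union. Does a polynomial kernel force the Erd\H{o}s--P\'osa property when $\F$ contains disconnected graphs, as it does for deletion to a fixed surface of positive genus?

\end{document}
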